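\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tu}{\widetilde u}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The free boundary in the fractional obstacle problem]
{The free boundary in the fractional obstacle problem:\\ a short proof by potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrios, Figalli, and Ros-Oton on the
obstacle problem for the fractional Laplacian with a superharmonic obstacle:
every free boundary point is regular or singular, and the singular points lie
in $C^1$ submanifolds of dimensions $k=0,\ldots,n-1$.

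We write the solution as a potential and take the Taylor expansion of the
kernel. At each point not covered by the regularity theorem of Caffarelli,
Salsa, and Silvestre, this gives a formula for the blow-up. Nondegeneracy is
read off the formula, and continuity of the blow-ups follows from Fatou's lemma
and the frequency formula of those authors. No further monotonicity formula is
used, and the assumptions on the obstacle are weaker than in the original
theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The obstacle problem for the fractional Laplacian}

Let $s\in(0,1)$ and let $\varphi:\R^n\to\R$ be an obstacle. We are interested
in the function $u$ determined by
\begin{equation}\label{pb}
\min\bigl\{(-\Delta)^su,\ u-\varphi\bigr\}=0\quad\text{in }\R^n,
\qquad u(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
It is the value function of an optimal stopping problem for the isotropic
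$2s$-stable process. Our subject is the geometry of the \emph{contact set}
$\Lambda:=\{u=\varphi\}$ and of the \emph{free boundary}
$\Gamma(u):=\partial\Lambda\subset\R^n$.

\subsection{The extended problem, in the whole space and in a ball}

We write $X=(x,y)\in\R^n\times\R$ and identify $\R^n$ with $\{y=0\}$. Balls
centered at the origin are denoted by $\BB_r$ in $\R^{n+1}$ and by $B_r$ in
$\R^n$. Set
\[
a:=1-2s,\qquad N:=n+1+a,\qquad L_a:=-\operatorname{div}\bigl(|y|^a\nabla\,\cdot\,\bigr).
\]
We consider continuous functions $\tu\in H^1_{\rm loc}(\Omega,|y|^a)$, even in
$y$, with trace $u:=\tu(\cdot,0)$, such that
\begin{equation}\label{ext}
u\geq\varphi\ \text{ in }\Omega\cap\R^n,\qquad
L_a\tu\geq0\ \text{ in }\Omega,\qquad
L_a\tu=0\ \text{ in }\Omega\setminus\Lambda,
\end{equation}
in one of two situations:
\begin{itemize}
\item[(A)] $\Omega=\R^{n+1}$, and $\tu(X)\to0$ as $|X|\to\infty$;
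\item[(B)] $\Omega=\BB_1$, and $\tu=0$ on $\partial\BB_1$.
\end{itemize}
By the extension theorem \cite{CS}, case (A) is equivalent to \eqref{pb}. For
$s=\frac12$, case (B) is the Signorini problem.

\subsection{Known results}

The results that concern us fall into two groups.
\smallskip

$\bullet$ {\bf Regular points.}
After the works \cite{ACS,S}, Caffarelli, Salsa, and Silvestre \cite{CSS}
established a truncated frequency formula for $C^{2,1}$ obstacles. They deduced
that the free boundary is a $C^{1,\alpha}$ hypersurface near each point where
the frequency is less than $2$.
\smallskip

$\bullet$ {\bf Singular points.}
For the Laplacian, Caffarelli \cite{C} proved that the points where the contact
set has zero density lie in $C^1$ manifolds, and Monneau \cite{M} found a proof
by a monotonicity formula. Garofalo and Petrosyan \cite{GP} extended the latter
method to $s=\frac12$. Barrios, Figalli, and Ros-Oton \cite{BFR} then showed,
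for all $s$ and superharmonic $\varphi$, that every free boundary point is
regular or singular, and they stratified the singular set. Their proof goes
through a quadratic nondegeneracy estimate, a new frequency formula, a
classification of $2$-homogeneous blow-ups, a lower bound for a Weiss energy,
and a Monneau formula. Later works treat singular points of any even
homogeneity, by Monneau formulas \cite{GR} or by logarithmic epiperimetric
inequalities \cite{CSV,Car}; the latter also give a logarithmic modulus of
continuity.

\subsection{Statement of the results}

Our purpose is to prove the main theorem of \cite{BFR} without any of the five
steps just listed. For $x_0\in\Gamma(u)$ we set, as in \cite{CSS},
\begin{equation}\label{v}
v^{x_0}(x,y):=\tu(x_0+x,y)-\varphi(x_0+x)+\frac{\Delta\varphi(x_0)}{2(1+a)}\,y^2,
\qquad v^{x_0}_r(X):=\frac{v^{x_0}(rX)}{r^2}.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the
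norm of $L^2(\partial\BB_1,|y|^a)$. A \emph{blow-up} at $x_0$ is a limit of
$v_r^{x_0}/\|v_r^{x_0}\|$ along a sequence $r\downarrow0$. (In \cite{BFR} a
cubic term is added to $v^{x_0}$; it does not affect these limits.) The point
$x_0$ is \emph{regular} if its blow-ups are homogeneous of degree $1+s$, and
\emph{singular} if $\Lambda$ has Lebesgue density zero at $x_0$. These two
kinds of points form the sets $\Gamma_{1+s}(u)$ and $\Gamma_2(u)$. Finally, to
a symmetric $n\times n$ matrix $A$ we associate the $L_a$-harmonic polynomial
\[
q_A(x,y):=\frac12\,Ax\cdot x-\frac{\tr A}{2(1+a)}\,y^2 .
\]

\begin{thm}\label{main}
Let $\tu$ solve \eqref{ext}, in case {\rm(A)} or {\rm(B)}, and assume that
\begin{equation}\label{hyp}
\varphi\in C^{2,1}_{\rm loc}(\Omega\cap\R^n),\qquad
\Delta\varphi\leq0\ \text{ in }\{\varphi>0\},\qquad
\emptyset\neq\{\varphi>0\}\subset\subset\Omega\cap\R^n .
\end{equation}
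Then:
\begin{itemize}
\item[(i)] $\Gamma(u)$ is the disjoint union of $\Gamma_{1+s}(u)$ and
$\Gamma_2(u)$. The first set is relatively open and is an $(n-1)$-dimensional
$C^{1,\alpha}$ manifold. The second is compact.
\item[(ii)] For $x_0\in\Gamma_2(u)$ there is a symmetric matrix $A^{x_0}\geq0$,
$A^{x_0}\neq0$, such that $v_r^{x_0}\to q_{A^{x_0}}$ locally uniformly as
$r\downarrow0$. Thus the blow-up is unique and is a homogeneous polynomial of
degree $2$. The map $x_0\mapsto A^{x_0}$ is continuous.
\item[(iii)] For each $k=0,\ldots,n-1$, the stratum
\[
\Gamma_2^k(u):=\bigl\{x_0\in\Gamma_2(u):\dim\ker A^{x_0}=k\bigr\}
\]
is contained in one embedded $k$-dimensional $C^1$ submanifold of $\R^n$, not
necessarily connected.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.2]{BFR}, where $\varphi$ is assumed to be
$C^{3,\gamma}$ and, in case (B), to satisfy $\Delta\varphi\leq-c_0<0$. As in
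that paper, the regularity of $\Gamma_{1+s}(u)$ is taken from \cite{CSS}. We
also quote the frequency formula on which that result rests (see
Theorem~\ref{css}). The other tools are the linear theory of $L_a$ and
Whitney's extension theorem.

The idea is as follows. Up to a smooth function, $\tu$ is the potential of a
measure $\mu\geq0$ on $\Lambda$. Along the vertical line through a contact
point $x_0$, it decreases at a quadratic rate governed by
$K(x_0)=\int|z-x_0|^{-N}d\mu(z)$. This gives nondegeneracy, and it shows that
$K(x_0)<\infty$ unless $x_0$ is regular. Finiteness of $K(x_0)$ is what one
needs to expand the kernel to second order under the integral sign, which
produces the blow-up. For continuity, the scalar product of the blow-up with a
fixed $q_M$, $M\geq0$, is lower semicontinuous by Fatou's lemma, while its norm
is upper semicontinuous by the formula of \cite{CSS}.

Several ingredients have antecedents. Expanding a potential through its kernel
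is a classical device of Calder\'on and Zygmund (see \cite{CV}), and potentials
were used for global solutions of the fractional obstacle problem in
\cite{ERW}. Lemma~\ref{nondeg} sharpens the observation in \cite{BFR} that
$\tu$ decreases in $|y|$. Comparison with nonnegative quadratic polynomials is
Monneau's idea \cite{M}, and the subsolution argument in Lemma~\ref{sup} is
well known (see for instance \cite{FJ}). For the Laplacian, an analogue of $K$
appears in \cite{CFLW}. The use of Whitney's theorem follows \cite{C}.
\smallskip

Section~\ref{sec-prel} contains the potential representation and the results we
quote. We prove nondegeneracy in Section~\ref{sec-nondeg} and compute the
blow-ups in Section~\ref{sec-blow}. Section~\ref{sec-cont} establishes their
continuity and completes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec-prel}

The hypotheses of Theorem~\ref{main} are in force from now on. Constants $C$
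may depend on $n$, $s$, $\varphi$, and $\tu$, but not on the free boundary
point or on the radius.

\subsection{The solution as a potential}

Since $\tu$ is a supersolution and $\tu\not\equiv0$, the strong minimum
principle gives $\tu>0$ in $\Omega$. Hence $\Lambda$ is a compact subset of
$\{\varphi>0\}$, and $\Delta\varphi\leq0$ on $\Lambda$. We fix $r_0\in(0,1)$
such that the $4r_0$-neighborhood of $\Lambda$ in $\R^{n+1}$ lies in $\Omega$.

Let $g(t):=t^{1-N/2}/(N-2)$ if $N\neq2$, and $g(t):=-\frac12\log t$ if $N=2$.
In both cases $g'(t)=-\frac12t^{-N/2}$. The function $G(X):=g(|X|^2)$ satisfies
$L_aG=\omega\delta_0$, where $\omega:=\int_{\partial\BB_1}|y|^a$; see
\cite[Section 2]{CS}. Define
\[
\mu:=\omega^{-1}L_a\tu .
\]
This is a nonnegative measure supported on $\Lambda$. It is not zero, since
otherwise the maximum principle would give $\tu\equiv0$. It has a bounded
density on $\R^n$, because $y^a\partial_y\tu$ is locally bounded up to
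$\{y=0\}$ (\cite{S} and \cite[Section 4]{CSS}). In particular $G*\mu$ is
continuous, has locally finite energy, and solves $L_a(G*\mu)=L_a\tu$.

\begin{lem}\label{pot}
We have $\tu=G*\mu-R$ in $\Omega$, where $R=0$ in case {\rm(A)} and
\[
R(X)=\int g\bigl(D(X,z)\bigr)\,d\mu(z),\qquad
D(X,z):=|X-z|^2+(1-|z|^2)(1-|X|^2),
\]
in case {\rm(B)}. The function $R$ is smooth, even in $y$, and $L_a$-harmonic.
\end{lem}

\begin{proof}
In case (A), $\tu-G*\mu$ is $L_a$-harmonic in $\R^{n+1}$. If $N\leq2$ it tends
to $+\infty$ at infinity, against the minimum principle. So $N>2$, the function
tends to $0$ at infinity, and it vanishes identically.

In case (B), for $z\in\Lambda\setminus\{0\}$ we have
$D(X,z)=|z|^2|X-z^*|^2$, where $z^*:=z/|z|^2$ lies in $\R^n$ at a distance from
$\overline{\BB_1}$ that is bounded below. Also $D(X,0)=1$. Thus $R$ is smooth
in $\overline{\BB_1}$, even, and $L_a$-harmonic. On $\partial\BB_1$ it equals
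$G*\mu$, so the maximum principle applies to $\tu-G*\mu+R$.
\end{proof}

\subsection{An estimate for the rescalings}

If $f$ is smooth, even in $y$, and $L_a$-harmonic near the origin, then
$\Delta_xf+(1+a)\partial_{yy}f=0$ on $\{y=0\}$. Its second-order Taylor
polynomial is therefore
\begin{equation}\label{taylor}
f(0)+\nabla_xf(0)\cdot x+q_{D_x^2f(0)}(x,y).
\end{equation}
Similarly, since $\varphi$ is $C^{2,1}$, for $|X|\leq 2r_0$ we have
\begin{equation}\label{T}
\bigl|v^{x_0}(X)-\tu(x_0+X)+T(X)\bigr|\leq C|X|^3,\qquad
T:=\varphi(x_0)+\nabla\varphi(x_0)\cdot x+q_{D^2\varphi(x_0)} .
\end{equation}
We shall use the local boundedness estimate for subsolutions (\cite{FKS} and
\cite[Chapter 3]{HKM}): if $f\geq0$ and $L_af\leq0$ in $\BB_2$, then
$\sup_{\BB_1}f\leq C\int_{\BB_2}f\,|y|^a$.

\begin{lem}\label{sup}
Let $x_0\in\Gamma(u)$, $r<r_0$, and $A\geq0$. Then, with $C$ independent
of $A$,
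\[
\sup_{\BB_1}|v_r^{x_0}-q_A|\leq C\int_{\BB_2}|v_r^{x_0}-q_A|\,|y|^a+Cr .
\]
\end{lem}

\begin{proof}
Let $h(X):=r^{-2}\bigl(\tu(x_0+rX)-T(rX)\bigr)-q_A(X)$. By \eqref{T}, $h$
differs from $v_r^{x_0}-q_A$ by at most $C_1r$ in $\BB_2$. It is a
supersolution, and it is a solution away from the rescaled contact set. On that
set $v_r^{x_0}=0\leq q_A$, so $h\leq C_1r$. Hence $h^-$ and $(h-C_1r)^+$ are
subsolutions in $\BB_2$, and we apply the estimate above to each of them.
\end{proof}

\subsection{Regular points}

We need two results from \cite{CSS}: Theorem 3.1, and the analysis of
Sections 6 and 7 that ends with Theorem 7.7. We state them for the solution
$\tu/\delta$ with obstacle $\varphi/\delta$, where $\delta>0$ is arbitrary.
Note that $N+3=n+a+4$ and
$\int_{\partial\BB_r}(v^{x_0})^2|y|^a=r^{N+3}\|v_r^{x_0}\|^2$.

\begin{thm}[\cite{CSS}]\label{css}
For each $\delta>0$ there are $C_\delta,r_\delta>0$, independent of
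$x_0\in\Gamma(u)$, such that
\[
\Phi^{x_0}_\delta(r):=(r+C_\delta r^2)\,\frac{d}{dr}
\log\Bigl(r^{N+3}\max\bigl\{\|v_r^{x_0}\|,\delta\bigr\}^2\Bigr)
\]
is nondecreasing on $(0,r_\delta)$. If $\Phi_\delta^{x_0}(0^+)<N+3$, then $x_0$
is regular and, in suitable orthonormal coordinates, $\Lambda$ coincides near
$x_0$ with the subgraph of a $C^{1,\alpha}$ function of $n-1$ variables.
\end{thm}

It remains to study the set
\[
\Sigma:=\bigl\{x_0\in\Gamma(u):\ \Phi_\delta^{x_0}(0^+)\geq N+3
\ \text{ for every }\delta>0\bigr\}.
\]
For $x_0\in\Sigma$ we have $\Phi_\delta^{x_0}\geq N+3$ on $(0,r_\delta)$. Since
$\frac1{r+C_\delta r^2}\geq\frac1r-C_\delta$, it follows with
$b_\delta:=(N+3)C_\delta/2$ that
\begin{equation}\label{mono}
r\mapsto e^{b_\delta r}\max\bigl\{\|v_r^{x_0}\|,\delta\bigr\}
\quad\text{is nondecreasing on }(0,r_\delta).
\end{equation}
This is the only property of the points of $\Sigma$ that we will use.

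\section{Nondegeneracy}\label{sec-nondeg}

Here we compute the second derivative of $\tu$ in the vertical direction at a
contact point. Set
\[
K(x_0):=\int\frac{d\mu(z)}{|z-x_0|^N}\in(0,\infty].
\]

\begin{lem}\label{nondeg}
For every $x_0\in\Lambda$,
\[
\lim_{y\downarrow0}\frac{\tu(x_0,0)-\tu(x_0,y)}{y^2}
=\frac{K(x_0)+\partial_{yy}R(x_0,0)}{2}\in(0,\infty].
\]
Consequently, for $x_0\in\Gamma(u)$, the value $v_r^{x_0}(0,1)$ has a limit in
$[-\infty,0)$ as $r\downarrow0$, and this limit is finite exactly when
$K(x_0)<\infty$.
\end{lem}

\begin{proof}
As $g$ is convex and decreasing, the quotient
$y^{-2}\bigl(g(t)-g(t+y^2)\bigr)$ is positive and increases to
$\frac12t^{-N/2}$ as $y\downarrow0$. Take $t=|z-x_0|^2$. The formula then
follows from Lemma~\ref{pot} and monotone convergence.

Positivity is clear in case (A). In case (B),
\[
K(x_0)+\partial_{yy}R(x_0,0)
=\int\left(\frac1{|z-x_0|^N}-\frac{|z|^2}{D(x_0,z)^{N/2}}\right)d\mu(z)>0,
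\]
because $|z|<1$, $D(x_0,z)>|z-x_0|^2$, and $\mu\neq0$. For the last assertion,
note that $\Delta\varphi(x_0)\leq0$ and
\[
v_r^{x_0}(0,1)=\frac{\tu(x_0,r)-\tu(x_0,0)}{r^2}
+\frac{\Delta\varphi(x_0)}{2(1+a)} . \qedhere
\]
\end{proof}

\section{Blow-ups}\label{sec-blow}

We now find the blow-up at each point of $\Sigma$. The rate of convergence is
measured by
\[
\eta(x_0,r):=\int\min\Bigl\{1,\frac r{|z-x_0|}\Bigr\}\frac{d\mu(z)}{|z-x_0|^N}.
\]
If $K(x_0)<\infty$, this quantity decreases to $0$ as $r\downarrow0$, by
dominated convergence.

\begin{prop}\label{blow}
Let $x_0\in\Sigma$. Then $K(x_0)<\infty$. The matrix
\begin{equation}\label{A}
A^{x_0}:=\int\left(N\,\frac{(z-x_0)\otimes(z-x_0)}{|z-x_0|^2}-I\right)
\frac{d\mu(z)}{|z-x_0|^N}-D_x^2R(x_0,0)-D^2\varphi(x_0)
\end{equation}
is nonnegative and nonzero, and the polynomial $p^{x_0}:=q_{A^{x_0}}$ satisfies
\begin{equation}\label{rate}
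\sup_{\BB_1}|v_r^{x_0}-p^{x_0}|\leq C\bigl(\eta(x_0,r)+r\bigr)
\qquad\text{for all }r<r_0 .
\end{equation}
Moreover, $x_0$ is singular.
\end{prop}

\begin{proof}
We write $v_r=v_r^{x_0}$, $A=A^{x_0}$, and $p=p^{x_0}$.
\smallskip

\noindent\emph{- Step 1: $K(x_0)$ is finite.}
By \eqref{mono} with $\delta=1$, the norm $\|v_r\|$ stays bounded as
$r\downarrow0$. So does
$\int_{\BB_2}v_r^2\,|y|^a=\int_0^2t^{N+3}\|v_{rt}\|^2\,dt$. Lemma~\ref{sup},
applied with the zero matrix, shows that $v_r(0,1)$ stays bounded. By
Lemma~\ref{nondeg}, $K(x_0)<\infty$.
\smallskip

\noindent\emph{- Step 2: expansion of the kernel.}
For $\zeta\in\R^n\setminus\{0\}$, let $P_\zeta$ be the second-order Taylor
polynomial of $X\mapsto G(X-\zeta)$ at the origin, and let
$E(X,\zeta):=G(X-\zeta)-P_\zeta(X)$. Since $\nabla G=-X|X|^{-N}$, the
polynomial $P_\zeta$ has the form \eqref{taylor}, with matrix
$|\zeta|^{-N}\bigl(N\zeta\otimes\zeta/|\zeta|^2-I\bigr)$.

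Let $\sigma$ be the sum of the measures $|y|^a\,dX$ on $\BB_2$ and $dx$ on
$B_2$. We claim that
\begin{equation}\label{E}
\frac1{r^2}\int|E(rX,\zeta)|\,d\sigma(X)
\leq\frac C{|\zeta|^N}\min\Bigl\{1,\frac r{|\zeta|}\Bigr\}.
\end{equation}
We have $E(rX,r\zeta)=r^{2-N}E(X,\zeta)$, also when $N=2$, so we may take
$r=1$. If $|\zeta|\geq4$, Taylor's formula gives $|E|\leq C|\zeta|^{-N-1}$ in
$\BB_2$. If $|\zeta|\leq4$, then $|P_\zeta|\leq C|\zeta|^{-N}$ in $\BB_2$, and
$\int|G(X-\zeta)|\,d\sigma(X)\leq C$ because $G$ is locally integrable for both
$|y|^a\,dX$ and $dx$ (note that $N-2<n$). This proves \eqref{E}.
\smallskip

\noindent\emph{- Step 3: expansion of the solution.}
By Step 1 the coefficients of $P_{z-x_0}$ are $\mu$-integrable, so
Lemma~\ref{pot} gives
\[
\tu(x_0+X)=\int P_{z-x_0}(X)\,d\mu(z)-R(x_0+X)+\int E(X,z-x_0)\,d\mu(z).
\]
Expand $R$ by \eqref{taylor}, subtract $T$, and use \eqref{T} and \eqref{E}.
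The constant term is $u(x_0)-\varphi(x_0)=0$, and the quadratic term is $p$.
Thus, for some $\beta\in\R^n$,
\[
\int\bigl|v_r(X)-r^{-1}\beta\cdot x-p(X)\bigr|\,d\sigma(X)
\leq C\bigl(\eta(x_0,r)+r\bigr).
\]
Now recall that $v_r\geq0$ on $B_2$. Since $rv_r\to\beta\cdot x$ in $L^1(B_2)$,
we must have $\beta=0$. Then $v_r\to p$ in $L^1(B_2)$, so $A\geq0$. We can
therefore apply Lemma~\ref{sup}, and \eqref{rate} follows. Lemma~\ref{nondeg}
gives $p(0,1)<0$, that is, $\tr A>0$.

Finally, by \eqref{rate}, the rescaled contact set
$B_1\cap r^{-1}(\Lambda-x_0)$ is contained in
$\{x\in B_1:Ax\cdot x\leq C(\eta(x_0,r)+r)\}$. As $A\geq0$ and $A\neq0$, the
measure of this set tends to $0$ with $r$. Hence $x_0$ is singular.
\end{proof}

We can already classify the free boundary points. Those of $\Sigma$ are
singular, and they are not regular since their blow-up is quadratic. Those of
$\Gamma(u)\setminus\Sigma$ are regular by Theorem~\ref{css}. The same theorem
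shows that $\Lambda$ has density $\frac12$ at each of them, and at all nearby
free boundary points. Therefore
\begin{equation}\label{split}
\Gamma_2(u)=\Sigma,\qquad\Gamma_{1+s}(u)=\Gamma(u)\setminus\Sigma,
\qquad\text{and }\Sigma\text{ is compact}.
\end{equation}

\section{Continuity of blow-ups and proof of Theorem \ref{main}}\label{sec-cont}

To stratify $\Sigma$, we need the expansion of Proposition~\ref{blow} to be
uniform in the base point.

\begin{prop}\label{cont}
The map $x_0\mapsto A^{x_0}$ is continuous on $\Sigma$, and
\begin{equation}\label{unif}
\lim_{r\downarrow0}\ \sup_{x_0\in\Sigma}\ \sup_{\BB_1}|v_r^{x_0}-p^{x_0}|=0 .
\end{equation}
\end{prop}

The proof uses the following identity for the matrices that appear in
\eqref{A}.

\begin{lem}\label{alg}
There is $\kappa=\kappa(n,s)>0$ such that, for every unit vector
$\theta\in\R^n$ and every symmetric matrix $M$,
\[
\langle q_{N\theta\otimes\theta-I},\,q_M\rangle=\kappa N\,M\theta\cdot\theta .
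\]
\end{lem}

\begin{proof}
In polar coordinates, $\langle q_A,q_M\rangle$ is a fixed positive multiple of
the mean of $q_Aq_M$ for the probability measure $c\,|y|^ae^{-|X|^2/2}dX$. For
this measure $x$ is a standard Gaussian vector, while $y^2$ is independent of
$x$, with mean $1+a$ and variance $2(1+a)$. The covariance of $Ax\cdot x$ and
$Mx\cdot x$ is $2\tr(AM)$, and $q_A$, $q_M$ have mean zero. Hence
\[
\langle q_A,q_M\rangle=\kappa\Bigl(\tr(AM)+\frac{\tr A\,\tr M}{1+a}\Bigr).
\]
Now take $A=N\theta\otimes\theta-I$, whose trace is $N-n=1+a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Fix $x_0\in\Sigma$ and write $p=p^{x_0}$, $M=A^{x_0}$. Below, $x_1$ tends to
$x_0$ within $\Sigma$. By \eqref{A} and Lemma~\ref{alg},
\[
\langle p^{x_1},p\rangle
=\kappa N\int\frac{M(z-x_1)\cdot(z-x_1)}{|z-x_1|^{N+2}}\,d\mu(z)
-\bigl\langle q_{D_x^2R(x_1,0)+D^2\varphi(x_1)},\,p\bigr\rangle .
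\]
The integrand is nonnegative because $M\geq0$, and the last term is continuous
in $x_1$. So Fatou's lemma gives
\begin{equation}\label{lsc}
\liminf_{x_1\to x_0}\,\langle p^{x_1},p\rangle\geq\|p\|^2 .
\end{equation}
Next, take $\delta=\|p\|>0$ in \eqref{mono}. Together with \eqref{rate}, it
yields
\[
\|p^{x_1}\|\leq e^{b_\delta r}\max\bigl\{\|v_r^{x_1}\|,\|p\|\bigr\}
\qquad\text{for }0<r<r_\delta .
\]
For fixed $r$ the right-hand side is continuous in $x_1$. Letting first
$x_1\to x_0$ and then $r\downarrow0$, we obtain
\begin{equation}\label{usc}
\limsup_{x_1\to x_0}\|p^{x_1}\|\leq\|p\| .
\end{equation}
By \eqref{lsc} and \eqref{usc},
\[
\|p^{x_1}-p\|^2=\|p^{x_1}\|^2-2\langle p^{x_1},p\rangle+\|p\|^2\longrightarrow0,
\]
which is the desired continuity.

Taking the trace in \eqref{A}, we see that $K$ is continuous on $\Sigma$ as
well. For fixed $r>0$ the difference
\[
K(x_0)-\eta(x_0,r)=\int\Bigl(1-\frac r{|z-x_0|}\Bigr)^+\frac{d\mu(z)}{|z-x_0|^N}
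\]
is continuous in $x_0$, since its integrand is bounded and continuous. Thus the
functions $\eta(\cdot,r)$ are continuous on the compact set $\Sigma$, and they
decrease to $0$ as $r\downarrow0$. By Dini's theorem they converge uniformly,
and \eqref{unif} follows from \eqref{rate}.
\end{proof}

It only remains to construct the manifolds.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from \eqref{split} and Theorem~\ref{css}. Part (ii) follows
from Propositions~\ref{blow} and~\ref{cont}; convergence in $\BB_1$ implies
convergence in every ball, by the homogeneity of $p^{x_0}$.

For (iii), let $x_0,x_1\in\Sigma$ be distinct and set $\xi:=x_1-x_0$. The
function $v^{x_0}_{|\xi|}$ vanishes at $\xi/|\xi|$, so \eqref{unif} gives
$A^{x_0}\xi\cdot\xi=o(|\xi|^2)$. The matrices $A^{x_0}$ are nonnegative and
uniformly bounded, hence $|A^{x_0}\xi|^2\leq C\,A^{x_0}\xi\cdot\xi$. Therefore
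\[
A^{x_0}(x_1-x_0)=o(|x_1-x_0|)\qquad\text{uniformly for }x_0,x_1\in\Sigma .
\]
This and the continuity of $A^{x_0}$ are the hypotheses of Whitney's $C^1$
extension theorem \cite{W} for the values $0$ and the differentials $A^{x_0}$
on the compact set $\Sigma$. We obtain $F\in C^1(\R^n;\R^n)$ with
\[
F(x_0)=0,\qquad DF(x_0)=A^{x_0}\qquad\text{for all }x_0\in\Sigma .
\]
Near a point of $\Gamma_2^k(u)$, the implicit function theorem applied to $n-k$
components of $F$ already gives a $k$-dimensional $C^1$ manifold containing
$\Gamma_2^k(u)$. To get a single manifold, we choose these components globally.

For $k=0$, take the set of zeros of $F$ at which $DF$ is invertible. For
$k\geq1$, let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of the
symmetric part $S$ of $DF$. The open set $U:=\{\lambda_{k+1}>\lambda_k\}$
contains $\Gamma_2^k(u)$. Using a partition of unity, choose a smooth field
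$\widetilde S$ of symmetric matrices on $U$ with
$|\widetilde S-S|<\frac13(\lambda_{k+1}-\lambda_k)$ in operator norm. The
$n-k$ largest eigenvalues of $\widetilde S(x)$ are then separated from the
others, so their eigenvectors span a subspace $V_x$ that depends smoothly on
$x\in U$. Let $\Pi_x$ be the orthogonal projection onto $V_x$. Then
$x\mapsto\Pi_xF(x)$ is a $C^1$ section of the bundle $V$, which has rank $n-k$.

At $x_0\in\Gamma_2^k(u)$ this section vanishes, and its differential is
$\Pi_{x_0}A^{x_0}$. At that point $S=A^{x_0}$ and $\lambda_k=0$, so for
$\xi\in V_{x_0}$ we have
\[
A^{x_0}\xi\cdot\xi\geq\widetilde S\xi\cdot\xi-\tfrac13\lambda_{k+1}|\xi|^2
\geq\tfrac13\lambda_{k+1}|\xi|^2 .
\]
Hence the differential maps onto $V_{x_0}$. By the implicit function theorem,
the zeros of the section at which its differential is onto form an embedded
$k$-dimensional $C^1$ submanifold. It contains $\Gamma_2^k(u)$, and the proof
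is complete.
\end{proof}

\end{document}
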